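\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\coker}{coker}
\renewcommand{\phi}{\varphi}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Vbb}{\mathbb{V}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
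\newcommand{\Mfrak}{\mathfrak{M}}
\newcommand{\Nfrak}{\mathfrak{N}}
\newcommand{\Gscr}{\mathscr{G}}
\newcommand{\Tscr}{\mathscr{T}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Coherent cohomology of Kisin varieties]{Coherent cohomology of Kisin varieties for $\GL_d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Kisin varieties of \'etale $\phi$-modules of arbitrary rank, simple or not, for cocharacters whose components have the form $(a,b,\dots,b)$. We prove that on their formal neighbourhoods the structure sheaf has no higher cohomology, and that its sections are generated by the characteristic polynomial of Frobenius. We also prove that their connected components are simply connected. It follows, in every dimension and over every $p$-adic field with $p$ odd, that the corresponding flat deformation rings have Cohen--Macaulay normalization. We decide when these rings are themselves Cohen--Macaulay.
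\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a finite extension of $\Q_p$ with residue field $k$. The finite flat models of a mod $p$ representation of $G_K$ are the points of a projective scheme, which Kisin \cite{Ki1} introduced in order to study flat deformation rings. This scheme and its variants for an arbitrary cocharacter $\nu$ are the \emph{Kisin varieties} of \cite{PR}. In dimension $2$ their connected components were studied by Kisin, Gee \cite{Gee} and Imai \cite{Im}. Hellmann \cite{He} proved that the Kisin variety of an absolutely simple $\phi$-module of rank $2$ is geometrically connected, for all $k$ and $\nu$. Chen and Nie \cite{CN} extended his theorem to absolutely simple modules of any rank $d$, for the cocharacters with components
\begin{equation}\label{nu}
\nu_i=(m_i+t_i,t_i,\dots,t_i)\in\Z^d,\qquad m_i\geq 0.
\end{equation}
Here $i$ runs through the embeddings of $k$. For $d=2$ every dominant cocharacter has this form. Chen and Nie also treated the case $d=3$, $k=\Fbb_p$, and showed by examples that connectedness fails for general $\nu$.

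Connectedness is a statement about the idempotents in $H^0(\Ocal)$, and it gives information about the generic fiber of the deformation ring. To understand the ring itself one needs all of the cohomology of $\Ocal$ on the formal neighbourhood of the Kisin variety. Results of this kind were obtained in dimension $2$ by Snowden \cite{Sn} for ordinary deformations, and by Le Hung, M\'ezard and Morra \cite{LMM} for non-scalar tame types over unramified $K$. In this paper we treat the whole range \eqref{nu}, with no condition on $d$, on $k$, on the $m_i$, or on the $\phi$-module.

To state the result, put $n=[k:\Fbb_p]$ and let $F\supset k$ be a finite or algebraically closed field. By an \emph{Artin algebra} we mean a local Artin $F$-algebra with residue field $F$. Fix $d\geq2$ and $\nu$ as in \eqref{nu}. After a twist we may assume that all $t_i$ vanish. Let $(N,\Phi)$ be an \'etale $\phi$-module of rank $d$ with coefficients in an Artin algebra $B$. Its \emph{Kisin scheme} $\Ccal_\nu(\Phi)$ is the projective $B$-scheme of $\Phi$-stable lattices $\Mfrak=(\Mfrak_i)$ on which the $i$-th component of $\Phi$ has determinant $u^{m_i}$ up to a unit. For $B=F$ the underlying reduced scheme is the Kisin variety $C_\nu(\Phi)$. The Kisin scheme carries the line bundle $\Hcal=\det(\Mfrak/\Phi(\phi^*\Mfrak))$ and the functions $\chi_1,\dots,\chi_d$ defined by
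\[
\chi=1+\chi_1z+\dots+\chi_dz^d=\det(1-z\Phi^n\mid\Mfrak_i/u\Mfrak_i).
\]

\begin{theo}\label{main}
Let $(N,\Phi)$ be any \'etale $\phi$-module of rank $d$ over an Artin algebra $B$, and let $a\geq0$. There exist a surjection of Artin algebras $B'\to B$ and a lift $(N',\Phi')$ of $(N,\Phi)$ to $B'$ with the following properties.

\noindent{\rm (i)} The map $H^q(\Ccal_\nu(\Phi'),\Hcal^a)\to H^q(\Ccal_\nu(\Phi),\Hcal^a)$ is zero for all $q>0$.

\noindent{\rm (ii)} The image of $H^0(\Ccal_\nu(\Phi'),\Ocal)\to H^0(\Ccal_\nu(\Phi),\Ocal)$ is the $B$-algebra generated by $\chi_1,\dots,\chi_{d-1}$.
\end{theo}

Let $\theta$ be the morphism of \cite{PR} from the stack of Kisin modules of type $\nu$ to the stack of \'etale $\phi$-modules. The theorem expresses, in terms of formal functions, that $R^q\theta_*\Hcal^a=0$ for $q>0$ and that the algebra $\theta_*\Ocal$ is generated by $\chi_1,\dots,\chi_{d-1}$.

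Idempotents lift along nilpotent thickenings. Hence (ii) implies that the fibers of $\chi$ are connected. For a simple module over $\bar\Fbb_p$ one has $\chi=1$ on $C_\nu(\Phi)$, so this contains the theorem of \cite{He} and its extension to \eqref{nu} in \cite{CN}. About the varieties themselves we prove more.

\begin{theo}\label{top}
Let $(N,\Phi)$ be an \'etale $\phi$-module of rank $d$ over $\bar\Fbb_p$, and let $C$ be a non-empty reduced fiber of $\chi$ on $C_\nu(\Phi)$. Then $C$ is connected and simply connected. For $q>0$ the Frobenius is nilpotent on $H^q(C,\Ocal_C)$, and $H^q_{\text{\rm\'et}}(C,\Z/p)=0$. If $(N,\Phi)$ is simple, then $C=C_\nu(\Phi)$.
\end{theo}

By the examples in \cite{CN}, neither theorem extends to all cocharacters. We do not know whether $H^q(C,\Ocal_C)$ itself vanishes for all $q>0$.

Now assume $p\geq3$ and $F$ finite, and let $\bar\rho:G_K\to\GL_d(F)$ be any flat representation. Let $\mu$ be a Hodge type with weights in $\{0,1\}$ such that, for each embedding of $K$, the weight $0$ has multiplicity $0$, $1$ or $d$. By Cartier duality one may also exchange the two weights. Let $R$ be the reduced, $p$-torsion free quotient of type $\mu$ of the framed flat deformation ring, and assume $R\neq0$. The type $\mu$ determines a cocharacter $\nu$ of the form \eqref{nu}. The $\chi_j$ lift to elements of $R[1/p]$, given by the characteristic polynomial of a suitably scaled crystalline Frobenius. Write $\varpi$ for a uniformizer of the coefficient ring.

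\begin{cor}\label{def}
{\rm (i)} The normalization of $R$ is $\widetilde R=R[\chi_1,\dots,\chi_{d-1}]$. It is Cohen--Macaulay, and $\widetilde R/\varpi$ is normal.

\noindent{\rm (ii)} The following are equivalent: $R$ is Cohen--Macaulay; $R$ is normal; there is an index $i$ such that the lattices in the Kisin variety of $\bar\rho$ have the same $i$-th component as the largest stable lattice.
\end{cor}

The proof of Theorem \ref{main} uses the geometric technique of Kempf and Weyman \cite{We}, which was applied to deformation rings in \cite{Sn}. It reduces the theorem to a bound on the cohomology of the exterior powers of a vector bundle on a product of Quot schemes. The main step is to deform the Frobenius to $u\mapsto tu^p$. At $t=0$ the bundle becomes a sum of tensor products, and the Cauchy formula applies. Each factor of a Cauchy piece has its own bound, and the excess of one factor is cancelled by a saving in the other. The bounds come from the local cohomology method of Teleman \cite{Te} and Halpern-Leistner \cite{HL}. In characteristic $0$ this method was applied to Quot schemes by Toda \cite{To}, and related vanishing theorems are proved in \cite{MOS} and \cite{MN}.

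\section{Notations}

Indices $i$ are taken in $\Z/n$. For an $F$-algebra $B$ let $\phi$ be the continuous $B$-linear endomorphism of $B((u))$ with $\phi(u)=u^p$. A free \'etale $\phi$-module over $(B\otimes_{\Fbb_p}k)((u))$ is given by a tuple $b=(b_i)\in\GL_d(B((u)))^n$, through
\[
N_i=B((u))^d,\qquad \Phi=b_i\phi:N_{i-1}\longrightarrow N_i.
\]
Let $D$ be a $B$-algebra. A tuple $\Mfrak=(\Mfrak_i)$ of $D[[u]]$-lattices in $D((u))^d$ is called a \emph{stable lattice} if $\Phi(\phi^*\Mfrak_{i-1})\subset\Mfrak_i$ for all $i$. It has \emph{type} $m=(m_i)$ if moreover
\[
\det\Phi(\phi^*\Mfrak_{i-1})=u^{m_i}\det\Mfrak_i\qquad\text{for all } i.
\]
We put $|m|=\sum m_i$. The quotient of a lattice by a sublattice is a finite projective $D$-module.

For noetherian $B$ the stable lattices of type $m$ are represented by a projective $B$-scheme $\Ccal_m(b)$, see \cite[2.1.7]{Ki1} and \cite[Theorem 2.5]{PR}. For $\nu$ as in \eqref{nu} we set
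\[
\Ccal_\nu(\Phi)=\Ccal_m\big((u^{-t_i}b_i)_i\big).
\]
Stability, $\chi$ and $\Hcal$ always refer to this twisted module. The polynomial $\chi$ does not depend on $i$, since $\det(1-zfg)=\det(1-zgf)$.

Suppose that all $u^hb_i^{-1}$ are integral. Then $\Phi$ takes a vector with a pole of exact order $r$ to a vector with a pole of order at least $pr-h$. Therefore
\begin{equation}\label{pole}
\text{a vector with bounded $\Phi$-orbit has a pole of order at most } \tfrac{h}{p-1}.
\end{equation}
This applies to all elements of stable lattices, over any $D$.

Let $B=F$. By \eqref{pole} the vectors with bounded orbit form a lattice $\Mfrak^+$. It is the largest stable lattice. If $\Mfrak\subset\Mfrak^\circ$ are stable lattices of types $m$ and $m^\circ$, we call $\delta=(\dim\Mfrak^\circ_i/\Mfrak_i)_i$ the \emph{colength}. It satisfies
\begin{equation}\label{colength}
m_i=m^\circ_i+p\delta_{i-1}-\delta_i,
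\end{equation}
so it is determined by $m$ and $m^\circ$.

Everything said so far, and the next lemma, is also valid for $d=1$ and with $p$ replaced by a power of $p$.

\begin{lem}\label{immersion}
Let $B$ be an Artin algebra. Assume that the largest stable lattice $\Mfrak^+$ for the reduction of $b$ has type $m$. Then $\Ccal_m(b)\to\Spec B$ is a closed immersion.
\end{lem}
\begin{proof}
The morphism is proper, so it is enough to show that its closed fiber is $\Spec F$. Let $\Mfrak$ be a point of this fiber with values in an $F$-algebra $D$. Any linear form $D\to F$, applied to coefficients, commutes with $\Phi$ and hence maps $\Mfrak$ into $\Mfrak^+$. Thus $\Mfrak\subset\Mfrak^+\widehat\otimes D$. By \eqref{colength} the quotient has rank $0$.
\end{proof}

We call $b$ \emph{normalized} if $\det b_i\in u^{m_i}B[[u]]^\times$ for all $i$. In that case every stable lattice of type $m$ has $\det\Mfrak_i=D[[u]]$, by \eqref{pole} in rank $1$ with $h=0$.

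\begin{rem}\label{normalize}
Let $B$ be an Artin algebra with $\Ccal_m(b)\neq\emptyset$. The determinant maps $\Ccal_m(b)$ to $\Ccal_0((u^{-m_i}\det b_i)_i)$. By Lemma \ref{immersion} the latter scheme is $\Spec B_0$ for a quotient $B_0$ of $B$. So $\Ccal_m(b)$ is a $B_0$-scheme, the lattices $\det\Mfrak_i$ come from $B_0$, and after a change of basis $b$ is normalized over $B_0$.
\end{rem}

We shall use the following consequence of the Koszul resolution twice.

\begin{rem}\label{cut}
Let $S$ be a Cohen--Macaulay scheme of finite type over $F$, and let $S_0\subset S$ be a subscheme of codimension $r$ defined by global functions $f_1,\dots,f_r$. Let $\Fcal$ be a vector bundle on $S$ without cohomology above degree $j$. Then the same holds for $\Fcal|_{S_0}$, and $H^j(S_0,\Fcal)=H^j(S,\Fcal)/(f_1,\dots,f_r)$.
\end{rem}

\section{Some lemmas on the Quot scheme}

In this section $F$ is algebraically closed. We write $\nabla_\lambda$ and $\Delta_\lambda$ for the Schur and Weyl functors of highest weight $\lambda$. The conjugate partition is denoted by $\lambda'$, and divided powers by $D^a$. A representation of a product of general linear groups is \emph{good} if it is filtered by dual Weyl modules. We use the following standard facts, see \cite[II.4, II.A]{Ja} and \cite[III]{ABW}.
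\begin{itemize}
\item[(R1)] Good modules have no higher group cohomology. They are closed under tensor products, direct summands and restriction to Levi subgroups.
\item[(R2)] There are natural filtrations of $\ext^j(M\otimes U)$ and $\Sym^j(M\otimes U)$ with graded pieces $\Delta_\lambda M\otimes\nabla_{\lambda'}U$ and $\nabla_\lambda M\otimes\nabla_\lambda U$ respectively, where $|\lambda|=j$.
\item[(R3)] Attach to a polynomial $\GL(U)$-module its largest submodule whose weights have all coordinates $<d$. This \emph{truncation} is exact on short exact sequences of good modules. It sends $\nabla_\lambda U$ to itself if $\lambda_1<d$, and to $0$ otherwise.
\item[(R4)] A polynomial $\GL(M)$-module of degree $a$ is a quotient of a sum of modules $D^{a_1}M\otimes\dots\otimes D^{a_r}M$ with $\sum a_j=a$.
\end{itemize}

Fix $c\geq0$ and put
\[
Q=F^c,\qquad G=\GL(Q),\qquad \Ebb=\End(Q)\times\Hom(F^d,Q).
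\]
Let $\Ebb^s\subset\Ebb$ be the set of pairs $(x,v)$ such that the $F[x]$-module generated by the image of $v$ has codimension $s$ in $Q$. Then $X=X_c=\Ebb^0/G$ is the Quot scheme of quotients of length $c$ of $\Lambda=F[u]^d$. It is smooth of dimension $cd$. A $G$-module defines a vector bundle on $X$, which we denote by the same letter.

We say that a finite-dimensional good $G$-module has \emph{class} $r$ if each of its weights has all coordinates $\geq-d$ and at most $r$ coordinates equal to $-d$. Put
\[
\epsilon(r)=\max(0,rd-1).
\]

\begin{lem}\label{window}
If $P$ has class $r$, then $H^q(X,P)=0$ for $q>\epsilon(r)$.
\end{lem}
\begin{proof}
We use induction on $c$, the case $c=0$ being trivial. The module $F[\Ebb]\otimes P$ is good by (R1) and (R2). So $\Ocal\otimes P$ has no higher equivariant cohomology on $\Ebb$. It therefore suffices to prove, for $1\leq s\leq c$, that the equivariant local cohomology of $\Ocal\otimes P$ along $\Ebb^s$ vanishes in degrees $>rd$.

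Write $Q=Q'\oplus Q''$ with $\dim Q''=s$. Let $G_s$ be the stabilizer of $Q'$. It has Levi factor $L=\GL(Q')\times\GL(Q'')$ and unipotent radical $U=\Hom(Q'',Q')$. The pairs $(x,v)$ that generate $Q'$ form the variety
\[
Y=Z\times\Hom(Q'',Q'),\qquad Z=\Ebb^0(Q')\times\End(Q''),
\]
where $\Ebb^0(Q')$ is the analogue of $\Ebb^0$ for $Q'$. Let $x'$ and $x''$ be the diagonal blocks of $x$. At each point of $Y$ the map
\[
\Hom(Q',Q'')\longrightarrow\Hom(Q',Q'')\oplus\Hom(F^d,Q''),\qquad g\mapsto(gx'-x''g,\,gv),
\]
is injective, because $v$ generates $Q'$. Hence $G\times^{G_s}Y\to\bigcup_{s'\leq s}\Ebb^{s'}$ is unramified. It is also proper and injective, so it is a closed immersion with image $\Ebb^s$. Its normal bundle $\Ncal$ is, on $Y$, the cokernel of the displayed map. In particular $\Ncal$ has rank $sd$ and $\det\Ncal=(\det Q'')^d$.

The local cohomology sheaves of $\Ocal\otimes P$ along $\Ebb^s$ vanish outside degree $sd$. The remaining one has an exhaustive increasing filtration with graded pieces
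\[
\Fcal_a=D^a\Ncal\otimes\det\Ncal\otimes P,\qquad a\geq0.
\]
So we must show that $H^q_{G_s}(Y,\Fcal_a)=0$ for $q>(r-s)d$.

Consider the central cocharacter of $L$ that has weight $0$ on $Q'$ and weight $1$ on $Q''$. The coordinate functions on $U$ and on the fibers of $Y\to Z$ have positive weight. The bundle $\Ncal|_Z$ has weight $1$, and the weights of $P$ are $\geq-sd$. Thus $\Fcal_a|_Z$ has weights $\geq a$. Push forward to $Z$, compute the $U$-cohomology with the normalized Hochschild complex, and take the part of weight $0$. This gives
\[
H^q_{G_s}(Y,\Fcal_a)=H^q_L\big(Z,(\Fcal_a|_Z)_0\big).
\]
The right hand side vanishes unless $a=0$ and $s\leq r$. In that case the part of weight $-sd$ of $P$ is $P'\boxtimes(\det Q'')^{-d}$, where $P'$ has class $r-s$ by (R1). As $F[\End(Q'')]$ is good, we obtain
\[
H^q_{G_s}(Y,\Fcal_0)=H^q(X_{c-s},P')\otimes F[\End(Q'')]^{\GL(Q'')}.
\]
By induction this vanishes for $q>(r-s)d$.
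\end{proof}

Let $\Mfrak\subset\Lambda\otimes\Ocal_X$ be the universal submodule, so that $Q=\Lambda/\Mfrak$. Put $\Mcal=\Mfrak/u\Mfrak$ and $\Ecal=\Lambda/u\Mfrak\cong Q\oplus F^d$. There is an exact sequence
\begin{equation}\label{taut}
0\longrightarrow\Mcal\longrightarrow\Ecal\xrightarrow{(x,v)}Q\longrightarrow0.
\end{equation}
Hence $\Mcal$ has rank $d$ and trivial determinant.

\begin{lem}\label{poly}
Let $\Gamma$ be a polynomial representation of $\GL_d$ of degree $a$, and let $P$ have class $r$. Then $H^q(X,\Gamma(\Mcal)\otimes P)=0$ for $q>a+\epsilon(r)$.
\end{lem}
\begin{proof}
Say that an object of the derived category of $X$ has \emph{level} $\leq a$ if it is a successive extension of objects $P'[-j]$, with $j\leq a$ and $P'$ a good polynomial $G$-module. Levels add under tensor products. Each $P'\otimes P$ has class $r$. So by Lemma \ref{window} the tensor product of $P$ with an object of level $\leq a$ has no cohomology above degree $a+\epsilon(r)$.

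For $a\geq1$ we have the dual Koszul complexes
\begin{gather*}
0\to D^a\Ecal\to D^{a-1}\Ecal\otimes\Ecal\to\dots\to\ext^a\Ecal\to0,\\
0\to D^a\Mcal\to D^a\Ecal\to D^{a-1}\Ecal\otimes Q\to\dots\to\ext^aQ\to0,
\end{gather*}
which are exact. By the first and induction, $D^a\Ecal$ has level $\leq a$. By the second, so has $D^a\Mcal$. This proves the lemma for tensor products of divided powers. A general $\Gamma$ is a quotient of a sum of these by (R4), and the kernel is again polynomial of degree $a$. We conclude by descending induction on $q$.
\end{proof}

Let
\begin{equation}\label{seq}
0\longrightarrow V\longrightarrow W\longrightarrow\eta\longrightarrow0
\end{equation}
be an exact sequence of vector bundles on a noetherian scheme $S$. The Koszul complex $\Kcal=\ext^\bullet\eta^\vee\otimes\Sym W^\vee$ is a resolution of $\Sym V^\vee$. Its reduction modulo $\Sym^{>0}W^\vee$ is $\bigoplus_j\ext^j\eta^\vee[j]$. We obtain an $H^0(S,\Ocal)$-linear map
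\[
\partial:H^0(S,\Sym V^\vee)\longrightarrow\bigoplus_jH^j(S,\ext^j\eta^\vee).
\]
It is compatible with pullback and with morphisms of sequences \eqref{seq}.

\begin{lem}\label{ideal}
Let $I\subset H^0(S,\Sym V^\vee)$ be the image of $H^0(S,\Sym^{>0}W^\vee\otimes\Sym V^\vee)$ under multiplication. Then $I$ is an ideal and $\partial(I)=0$.
\end{lem}
\begin{proof}
The first claim is clear. The multiplication lifts to the morphism of complexes $\Sym^{>0}W^\vee\otimes\Kcal\to\Kcal$, whose composite with the reduction map is zero.
\end{proof}

We now work on $X^n$, and indicate pullback from the $i$-th factor by an index $i$. Fix $l\geq0$ and put
\[
\widetilde Q=u^{-l}\Lambda/\Mfrak\cong Q\oplus F^{dl},\qquad
\widetilde\Ecal=u^{-l}\Lambda/u\Mfrak\cong\Ecal\oplus F^{dl},
\]
\[
\Lcal=\bigotimes_i\det Q_i,\qquad
\Acal=\bigoplus_i\Hom(\Mcal_{i-1},\Mcal_i),\qquad
\eta=\bigoplus_i\Hom(\Mcal_{i-1},\widetilde Q_i).
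\]
For $(y_i)\in\Acal$ set $\chi=\det(1-zy_n\cdots y_1)$. Its coefficients are sections of $\Sym\Acal^\vee$, and we write $F[\chi]$ for the algebra that they generate. Consider the sequence
\begin{equation}\label{seqa}
0\longrightarrow\Acal\longrightarrow\bigoplus_i\Hom(\Mcal_{i-1},\widetilde\Ecal_i)\longrightarrow\eta\longrightarrow0.
\end{equation}

Let $\bar X=\bar X_c\subset X$ be the subscheme on which $x$ has characteristic polynomial $u^c$. It is projective. Its underlying space is the Schubert variety of $(c,0,\dots,0)$, which is irreducible of dimension $c(d-1)$. So $\bar X$ is a complete intersection in $X$. It is smooth where $x$ is cyclic, and hence it is integral.

\begin{prop}\label{degenerate}
{\rm (i)} $H^q(\bar X^n,\ext^j\eta^\vee\otimes\Lcal^a)=0$ for $q>j$ and $a\geq0$.

\noindent{\rm (ii)} The map $\partial:F[\chi]\to\bigoplus_jH^j(\bar X^n,\ext^j\eta^\vee)$ attached to \eqref{seqa} is surjective.
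\end{prop}
\begin{proof}
Let $\Sigma$ be the algebra generated by the coefficients of the characteristic polynomials of the $x_i$. By Remark \ref{cut} it suffices to prove both statements on $X^n$, with $\Sigma[\chi]$ in place of $F[\chi]$.

(i) By (R2), $\ext^j\eta^\vee$ is filtered by the bundles
\begin{equation}\label{cauchy}
\bigotimes_i\Delta_{\lambda^i}(\Mcal_{i-1})\otimes\nabla_{(\lambda^i)'}(\widetilde Q_i^\vee),\qquad\sum_i|\lambda^i|=j,
\end{equation}
where each $\lambda^i$ has at most $d$ parts. Let $r_i$ be the $d$-th part of $\lambda^i$. Then $(\lambda^i)'$ has parts $\leq d$, and exactly $r_i$ of them equal $d$. So $\nabla_{(\lambda^i)'}(\widetilde Q^\vee)\otimes(\det Q)^a$ has class $r_i$. On the other hand $\det\Mcal$ is trivial, so that $\Delta_{\lambda^i}(\Mcal)$ comes from a polynomial representation of degree $|\lambda^i|-dr_i$. By Lemma \ref{poly} and the K\"unneth formula, the tensor product of \eqref{cauchy} with $\Lcal^a$ has no cohomology above degree
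\begin{equation}\label{bound}
\sum_i\big(|\lambda^i|-dr_i+\epsilon(r_i)\big)=j-\#\{i\mid r_i>0\}.
\end{equation}

(ii) We compare \eqref{seqa} with the sequence
\begin{equation}\label{seqb}
0\longrightarrow V=\bigoplus_i\Hom(Q_{i-1},\widetilde Q_i)\longrightarrow W=\bigoplus_i\Hom(\Ecal_{i-1},\widetilde Q_i)\longrightarrow\eta\longrightarrow0.
\end{equation}

\emph{Step 1. The map $\partial$ of \eqref{seqb} is surjective.}
The Koszul complex of \eqref{seqb} is the tensor product over $i$ of the complexes
\[
\ext^\bullet(\Mcal_{i-1}\otimes U_i)\otimes\Sym(\Ecal_{i-1}\otimes U_i),\qquad U_i=\widetilde Q_i^\vee,
\]
and these are functorial in $U_i$. Let $\Kcal_j$ be its homogeneous part of degree $j$. It lives in cohomological degrees $-j,\dots,0$, and $\Kcal_j^{-j}=\ext^j\eta^\vee$. Applying the truncation (R3) in each variable $U_i$, we get a subcomplex $\Kcal'_j\subset\Kcal_j$.

By (R1)--(R3), the term of $\Kcal'_j$ in degree $-s$ is filtered by bundles $\boxtimes_i(\Gamma_i(\Mcal)\otimes P_i)$. Here the $P_i$ have class $0$, and the $\Gamma_i$ are polynomial with degrees adding up to $s$. By Lemma \ref{poly} this term has no cohomology above degree $s$. Hence
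\[
\mathbb H^0(X^n,\Kcal'_j)\longrightarrow H^j\big(X^n,(\Kcal'_j)^{-j}\big)
\]
is surjective. The quotient $\Kcal_j^{-j}/(\Kcal'_j)^{-j}$ is filtered by those bundles \eqref{cauchy} for which some $r_i$ is positive. By \eqref{bound} it has no $H^j$. This proves Step 1.

\emph{Step 2. Generators.}
For $(y_i)\in V$ let $\bar y_i:Q_{i-1}\to Q_i$ be the composite of $y_i$ with the projection, and put $\chi_Q=\det(1-z\bar y_n\cdots\bar y_1)$. We claim that $\partial$ is already surjective on $\Sigma[\chi_Q]$.

The complement of $\Ebb^0$ has codimension $\geq d\geq2$. So $H^0(X^n,\Sym V^\vee)$ is the ring of $G^n$-invariant polynomials in the $x_i,v_i,y_i$. This is the ring of invariants of a quiver. Its vertices are the $Q_i$ and one further vertex of dimension $1$, and its arrows are the $x_i$ and the components of the $v_i$ and the $y_i$. By Donkin's theorem \cite{Do}, which holds in all characteristics, the ring is generated by the coefficients of the polynomials $\det(1-z\gamma)$, where $\gamma$ runs through the products along oriented cycles. These polynomials do not depend on the base point of the cycle.

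Cycles consisting of $x$-arrows contribute elements of $\Sigma$. Cycles consisting of $y$-arrows are powers of $\bar y_n\cdots\bar y_1$ and contribute elements of $F[\chi_Q]$. In any other cycle some $y$-arrow directly follows an $x$-arrow or a $v$-arrow. By \eqref{taut} the map $V\to W$ is $y_i\mapsto(y_ix_{i-1},y_iv_{i-1})$. So the product of these two arrows is a linear function on $W$, and the non-constant coefficients of $\det(1-z\gamma)$ lie in the ideal $I$ of Lemma \ref{ideal}. The claim follows.

\emph{Step 3. Passage from $\chi_Q$ to $\chi$.}
Let $W'=\bigoplus_i\Hom(\Ecal_{i-1},\widetilde\Ecal_i)$, and let $V'\subset W'$ consist of the tuples that map each $\Mcal_{i-1}$ into $\Mcal_i$. The sequence $0\to V'\to W'\to\eta\to0$ maps to \eqref{seqa} and to \eqref{seqb}, inducing the identity on $\eta$. Define $\chi_\Ecal$ on $W'$ in the same way as $\chi_Q$, using the projections $\widetilde\Ecal_i\to\Ecal_i$. On $V'$ we have $\chi\cdot\chi_Q=\chi_\Ecal$, and $\chi_\Ecal\equiv1$ modulo the ideal $I$ of the new sequence. Modulo this ideal, the coefficients of $\chi_Q$ are therefore polynomials in those of $\chi$. Now (ii) follows from Step 2 and Lemma \ref{ideal}.
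\end{proof}

\section{The vanishing theorem}

In this section we prove Theorem \ref{main}. The two propositions below are insensitive to extension of $F$, so in their proofs we take $F$ algebraically closed. On $\bar X^n$ put
\[
\eta_l=\bigoplus_i\Hom_{\Ocal[u]}(\phi^*\Mfrak_{i-1},u^{-l}\Lambda/\Mfrak_i).
\]
As $\Mfrak$ is locally free over $\Ocal[u]$, there is an exact sequence of vector bundles
\begin{equation}\label{seqphi}
0\longrightarrow\Acal\longrightarrow\bigoplus_i\Hom_{\Ocal[u]}(\phi^*\Mfrak_{i-1},u^{-l}\Lambda/u\Mfrak_i)\longrightarrow\eta_l\longrightarrow0.
\end{equation}

\begin{prop}\label{undeform}
Both statements of Proposition \ref{degenerate} hold for the sequence \eqref{seqphi}.
\end{prop}
\begin{proof}
Replace $\phi$ by $\phi_t:u\mapsto tu^p$ in \eqref{seqphi}. This gives an exact sequence of vector bundles on $\bar X^n\times\Abb^1$. Its first term is still $\Acal$, and its fiber at $t=0$ is \eqref{seqa}.

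Fix $a$. Only finitely many $j$ occur. By semicontinuity, (i) holds for $\Lcal^a$ and for $\Ocal$ in a neighbourhood of $t=0$. There the $j$-th direct image of the $j$-th exterior power commutes with base change. The classes $\partial(F[\chi])$ are defined on the whole family. By Nakayama's lemma, (ii) also holds near $t=0$. So both statements hold for some $t\neq0$.

For $\beta\in F^\times$ the substitution $\sigma:u\mapsto\beta u$ induces an automorphism of $\bar X$, and $\sigma\phi_t\sigma^{-1}=\phi_{t\beta^{p-1}}$. Conjugation by $\sigma$ identifies the sequences for $t$ and for $t\beta^{p-1}$, and it preserves $\chi$. We choose $\beta$ with $t\beta^{p-1}=1$.
\end{proof}

From now on let $c=sd$ for some $s\geq0$, and identify the completion of $\Lambda$ with $u^{-s}F[[u]]^d$. Then $\bar X$ is the scheme of lattices $\Mfrak\subset u^{-s}\Ocal[[u]]^d$ with $\det\Mfrak=\Ocal[[u]]$. Put $\mathsf M=\Mat_d(F[[u]])^n$. For large $h$ and $h'$ we have on $\bar X^n$ the inclusions of lattices
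\[
u^{h'-1}\mathsf M\subset\bigoplus_i\Hom(\phi^*\Mfrak_{i-1},\Mfrak_i)\subset u^{-h}\mathsf M.
\]
So the middle term defines a subbundle $V$ of the trivial bundle with fiber $W_h=u^{-h}\mathsf M/u^{h'}\mathsf M$, and $V$ maps onto $\Acal$. Let $\Vbb\subset\bar X^n\times W_h$ be the total space of $V$.

\begin{prop}\label{collapse}
We have $H^q(\Vbb,\Lcal^a)=0$ for $q>0$ and $a\geq0$. The $F[W_h]$-algebra $H^0(\Vbb,\Ocal)$ is generated by the coefficients of $\chi$.
\end{prop}
\begin{proof}
We fix $h'$ and let $h$ vary. This does not change $V$. Put $\zeta_h=W_h/V$. For every $h$ there are $l$ and $h_1$ with
\[
\zeta_h\subset\eta_l\subset\zeta_{h_1}.
\]
Hence the transition map $H^q(\ext^j\zeta_{h_1}^\vee\otimes\Lcal^a)\to H^q(\ext^j\zeta_h^\vee\otimes\Lcal^a)$ factors through $H^q(\ext^j\eta_l^\vee\otimes\Lcal^a)$. By Proposition \ref{undeform} it is zero for $q>j$.

For each $r$ the Koszul complexes give an inverse system of spectral sequences
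\[
E_1^{-j,q}=H^q(\ext^j\zeta_h^\vee\otimes\Lcal^a)\otimes\Sym^{r-j}W_h^\vee\ \Longrightarrow\ H^{q-j}(\bar X^n,\Sym^rV^\vee\otimes\Lcal^a).
\]
All terms are finite-dimensional, so we may pass to the limit over $h$. In the limit the terms with $q>j$ vanish. This proves the first claim.

It follows that $R\Gamma(\Vbb,\Ocal)$ is the graded ring $A=H^0(\Vbb,\Ocal)$, placed in degree $0$. The terms of the Koszul complex are flat over $F[W_h]$. Therefore
\[
A\otimes^{\mathbf L}_{F[W_h]}F=\bigoplus_jR\Gamma(\bar X^n,\ext^j\zeta_h^\vee)[j],
\]
and $\partial$ induces an isomorphism
\[
A\otimes_{F[W_h]}F\cong\bigoplus_jH^j(\bar X^n,\ext^j\zeta_h^\vee).
\]
The left hand side is independent of $h$, so the transition maps on the right are bijective. In particular $H^j(\ext^j\eta_l^\vee)\to H^j(\ext^j\zeta_h^\vee)$ is surjective. The sequence $0\to V\to W_h\to\zeta_h\to0$ maps to \eqref{seqphi}. By Proposition \ref{undeform} and the functoriality of $\partial$, the algebra $F[\chi]$ surjects onto $A\otimes_{F[W_h]}F$. The graded Nakayama lemma finishes the proof.
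\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi$ be given by $b$. We may assume that $\Ccal_m(b)\neq\emptyset$. Let $B_0$ be as in Remark \ref{normalize}. If $B_0'\to B_0$ and a lift $b_0'$ have the required properties, then so have $B'=B\times_{B_0}B_0'$ and $b'=(b,b'_0)$. Hence we may assume that $b$ is normalized. Then $\chi_d=\pm\prod_i(\det b_i)(0)$ lies in $B$.

By \eqref{pole} we can choose $s$ with $\Ccal_m(b)\subset\bar X^n_B$. Take $h$ as above, and at least equal to the pole order of $b$. Then take $h'$ very large. Let $Z\subset W_h$ be the affine scheme of tuples $(w_i)$ such that, in $\det w_i$, the coefficients of $u^j$ vanish for $j<m_i$ and the coefficient of $u^{m_i}$ is invertible. These coefficients are well defined because $h'$ is large. Put $Y=\Vbb\times_{W_h}Z$.

On $\Vbb$ the coefficients with $j<0$ vanish identically. So $Y$ is cut out by $|m|$ functions in the preimage of a principal open subset of $W_h$. Its codimension is $|m|$. Indeed, the sublattices of colength $m_i$ of a lattice form a variety of dimension $m_i(d-1)$, and the matrices with a given such image have codimension $m_id$. By Proposition \ref{collapse} and Remark \ref{cut},
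\begin{equation}\label{onY}
H^q(Y,\Lcal^{a(p-1)})=0\quad(q>0),\qquad H^0(Y,\Ocal)\text{ is generated by $\chi$ over }F[Z].
\end{equation}

The tuple $b$ defines a homomorphism $F[Z]\to B$. Write $B=S/J$, where $S$ is a local ring of a polynomial algebra over $F[Z]$. Choose $\tilde b$ over $S$ that lifts $b$ and is congruent to the tautological tuple modulo $u^{h'}$. Then $\tilde b$ is normalized, and
\[
Y_S=\Ccal_m(\tilde b)\cap\bar X^n_S,\qquad Y_B=\Ccal_m(b).
\]
Compare $\tilde b_i\phi^*\Mfrak_{i-1}$ and $\Mfrak_i$ inside a large constant lattice, and note that $\phi^*Q\cong Q^{\oplus p}$ as an $\Ocal$-module. This shows that on $Y_S$
\[
\Hcal\cong\bigotimes_i(\det Q_{i-1})^p\otimes(\det Q_i)^{-1}=\Lcal^{p-1}.
\]

By flat base change, \eqref{onY} holds for $Y_S$ over $S$. Apply the theorem on formal functions to $\Fcal=\Hcal^a$ and to $\Fcal=\Ocal$. The modules $H^q(Y_{S/J^r},\Fcal)$ have finite length. So for large $r$ they have the same image in $H^q(Y_B,\Fcal)$ as $H^q(Y_S,\Fcal)$. Let $B'=S/J^r$, and let $b'$ be the image of $\tilde b$. The theorem follows, since
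\[
\Ccal_m(b)=Y_B\subset Y_{B'}\subset\Ccal_m(b').\qedhere
\]
\end{proof}

\section{The fundamental group}

In this section $F$ is algebraically closed and $(N,\Phi)$ is a $\phi$-module over $F$. We use induction on the colength by means of nested pairs, a familiar device for punctual Quot schemes, see for example \cite{EL}.

Fix a stable lattice $\Mfrak^\circ$, of type $m^\circ$ and with polynomial $\chi^\circ$. For $\delta\in\Z_{\geq0}^n$ and $f\in1+zF[z]$, let $C(\delta,f)$ be the reduced projective scheme of stable lattices $\Mfrak\subset\Mfrak^\circ$ with colength $\delta$ and $\chi=f$. Write $m(\delta)$ for the tuple given by the right hand side of \eqref{colength}. As $\Phi$ is nilpotent on $u\Mfrak^\circ/u\Mfrak$, we have
\begin{equation}\label{mult}
\chi^\circ=f\cdot\det(1-z\Phi^n\mid\Mfrak_i^\circ/\Mfrak_i)\qquad\text{for }\Mfrak\in C(\delta,f).
\end{equation}

We use two kinds of steps from a stable lattice $\Mfrak'$ to a stable sublattice $\Mfrak$.
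\begin{itemize}
\item Let $\alpha\in F^\times$ be such that $1-\alpha z$ divides the polynomial of $\Mfrak'$. In an \emph{$\alpha$-step} the colength is $(1,\dots,1)$ and $\Phi^n=\alpha$ on $\Mfrak'/\Mfrak$. These $\Mfrak$ are given by $\Mfrak_{-j}=\ker(\ell\circ\Phi^j)$, where $\ell\neq0$ is a linear form on $\Mfrak'_0/u\Mfrak'_0$ with $\ell\circ\Phi^n=\alpha\ell$. They form a non-empty projective space.
\item Let $J\subset\Z/n$, with indicator function $1_J$. In a \emph{$J$-step} the colength is $1_J$ and $\Phi=0$ on $\Mfrak'/\Mfrak$. These $\Mfrak$ are given by hyperplanes in $\Mfrak_i'/(u\Mfrak_i'+\Phi(\phi^*\Mfrak'_{i-1}))$ for $i\in J$. They form a product of projective spaces, which is non-empty if and only if the type of $\Mfrak'$ is positive at every $i\in J$.
\end{itemize}

\begin{lem}\label{nonempty}
The scheme $C(\delta,f)$ is non-empty if and only if $f$ divides $\chi^\circ$ and, with $l=\deg(\chi^\circ/f)$, the following hold:

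\noindent{\rm (a)} $\delta_i\geq l$ and $m(\delta)_i\geq0$ for all $i$;

\noindent{\rm (b)} if $m^\circ=0$ and $l=0$, then $\delta=0$.
\end{lem}
\begin{proof}
Divisibility and (a) are necessary by \eqref{mult} and \eqref{colength}. If $m^\circ=0$ and $l=0$, then $\deg f=d$. This forces $m(\delta)=0$ and hence $\delta=0$.

Conversely, $l$ steps of the first kind lead to a point of $C((l,\dots,l),f)$. Suppose that we have reached a colength $\delta'\leq\delta$ with $\kappa=\delta-\delta'\neq0$. It suffices to find an $i$ with $\kappa_i>0$ and $m(\delta')_i>0$, for then an $\{i\}$-step is possible. If there is no such $i$, then $\kappa_i>0$ implies $p\kappa_{i-1}-\kappa_i=m(\delta)_i\geq0$. So all $\kappa_i$ are positive, and $m(\delta')=0$. Summing over $i$ gives $|m^\circ|+(p-1)|\delta'|=0$, contrary to (b).
\end{proof}

\begin{prop}\label{simply}
If $C(\delta,f)$ is non-empty, then it is connected and simply connected.
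\end{prop}
\begin{proof}
Call a scheme \emph{$1$-connected} if it is non-empty, connected and simply connected. Consider a proper surjection whose reduced geometric fibers are products of projective spaces. Its source is $1$-connected if and only if its target is, see \cite[IX.6]{SGA1}. We argue by induction on $|\delta|$. The case $\delta=0$ is clear. For $\Mfrak\in C=C(\delta,f)$ put $T=\Mfrak^\circ/\Mfrak$.

Suppose first that $\delta=(l,\dots,l)$ with $l>0$. Then $\Phi$ is bijective on $T$. It is nilpotent on $uT$, so $uT=0$. Choose a factor $1-\alpha z$ of $\chi^\circ/f$, and consider the variety of $\alpha$-steps $\Mfrak\subset\Mfrak'$ with $\Mfrak\in C$ and $\Mfrak'\subset\Mfrak^\circ$. Its fiber over $\Mfrak$ is the projective space of the $\alpha$-eigenspace of $\Phi^n$ on $T_0$. It also maps onto $C(\delta-(1,\dots,1),(1-\alpha z)f)$, with projective spaces as fibers. So $C$ is $1$-connected.

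Now let $\delta\neq(l,\dots,l)$. Then $\Phi$ has a non-zero kernel on $T$, and this kernel is stable under $u$. Hence $C$ is covered by the closed subsets $Z_i$ on which
\[
K_i=\{x\in T_i\mid ux=\Phi x=0\}
\]
is non-zero. Let $J_0=\{i\mid Z_i\neq\emptyset\}$. We claim that $Z_J=\bigcap_{i\in J}Z_i$ is $1$-connected for every non-empty $J\subset J_0$.

Put $\delta'=\delta-1_J$. We first check that $C(\delta',f)\neq\emptyset$ and $m(\delta')\geq1_J$. If $J$ has one element, this holds because $Z_J\neq\emptyset$. Otherwise $n\geq2$, and
\[
m(\delta')_i=m(\delta)_i+1_J(i)-p\cdot1_J(i-1).
\]
If $i-1\in J$, then $m(\delta)_i-p=m(\delta-1_{\{i-1\}})_i\geq0$. So $m(\delta')\geq1_J$. The case of one element also shows that $\delta'_i\geq l$ for all $i$. Thus Lemma \ref{nonempty} applies.

It follows that the variety of $J$-steps $\Mfrak\subset\Mfrak'$ with $\Mfrak'\in C(\delta',f)$ maps onto $C(\delta',f)$, with products of projective spaces as fibers. It also maps onto $Z_J$, with fibers $\prod_{i\in J}\mathbb P(K_i)$. The claim follows by induction.

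Finally let $C'\to C$ be finite \'etale, and fix $x\in Z_{J_0}$. A point $x'$ above $x$ lies on a unique section over each $Z_i$, $i\in J_0$. These sections agree over the connected sets $Z_i\cap Z_j$. So their union is a closed subset of $C'$ that maps bijectively to $C$. As $x'$ varies, these subsets form a partition of $C'$. Hence the covering is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
Take $\Mfrak^\circ=\Mfrak^+$. The fibers of $\chi$ on $C_\nu(\Phi)$ are the schemes $C(\delta,f)$ with $m(\delta)=m$. Finitely many of them are non-empty, so they are open and closed. Proposition \ref{simply} gives the first claim.

Apply Theorem \ref{main} with $B=F$ and $a=0$. The scheme $\Ccal_\nu(\Phi')$ is a nilpotent thickening of $C_\nu(\Phi)$. So a power of the absolute Frobenius of $C_\nu(\Phi)$ factors through it, and this power is zero on $H^q(\Ocal)$ for $q>0$. The Artin--Schreier sequence gives the claim on \'etale cohomology.

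Suppose that $\chi^\circ\neq1$. Let $x\in\Mfrak_0^+$ be an eigenvector of $\Phi^n$ modulo $u$, with eigenvalue $\alpha\neq0$. Then $\lim_j\alpha^{-j}\Phi^{nj}(x)$ is an eigenvector of $\Phi^n$, and it generates a $\phi$-submodule of rank $1$. So for simple $N$ we have $\chi^\circ=1$, and $\chi=1$ on $C_\nu(\Phi)$ by \eqref{mult}.
\end{proof}

\section{Application to deformation spaces}

Let $p\geq3$. Let $\Ocal_L$ be the ring of integers of a finite extension $L$ of $\Q_p$ that contains all conjugates of $K$. Write $\varpi$ for a uniformizer and $F$ for the residue field. Fix a uniformizer $\pi$ of $K$, with Eisenstein polynomial $E(u)$ of degree $e$, and let $K_\infty$ be generated by a compatible system of $p$-power roots of $\pi$. The cyclotomic character has Hodge--Tate weight $1$. The $\phi$-module of a representation $\rho$ is the one attached by Fontaine to $\rho(-1)|_{G_{K_\infty}}$.

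We recall two facts. Finite flat group schemes over $\Ocal_K$ that are killed by $p$ are equivalent to finite free $k[[u]]$-modules $\Nfrak$ with a semilinear map satisfying $u^e\Nfrak\subset\Phi(\phi^*\Nfrak)\subset\Nfrak$, compatibly with $\phi$-modules \cite[2.3]{Ki2}. Restriction to $G_{K_\infty}$ is fully faithful on flat representations \cite[3.4.3]{Br}.

Let $R^{\rm fl}$ be the framed flat deformation ring of $\bar\rho$ over $\Ocal_L$, and let $R$ be its quotient from the introduction. For $\psi:K\to L$ let $w_\psi\in\{0,1,d\}$ be the multiplicity of the weight $0$. Put
\[
P_i=\prod_{w_\psi=d}(u-\psi(\pi)),\qquad D_i=\prod_{w_\psi=1}(u-\psi(\pi)),
\]
where $\psi$ runs through the embeddings that induce the $i$-th embedding of $k$. We define $\nu$ by \eqref{nu}, with $t_i=\deg P_i$ and $m_i=\deg D_i$.

Kisin \cite[2.1.11]{Ki1} constructs a projective $R^{\rm fl}$-scheme whose formal completion parametrizes the lattices with $E(u)\Mfrak\subset\Phi(\phi^*\Mfrak)\subset\Mfrak$ in the universal $\phi$-module. Let $\Gscr$ be the closed subscheme on which the $i$-th component of $\Phi$ is $P_i\Psi_i$, where $\Psi_i$ is integral and has determinant $D_i$ up to a unit. For an Artin algebra $B$ over $R^{\rm fl}$, with $\phi$-module $\Phi_B$, we then have
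\[
\Gscr_B=\Ccal_\nu(\Phi_B).
\]

The local model of $\Gscr$ in the sense of \cite[2.2.11]{Ki1} is the product of the fibers over the $D_i$ of the maps $X_{m_i}\to\Abb^{m_i}$, now formed over $\Ocal_L$. These fibers are flat, because their reductions $\bar X_{m_i}$ are complete intersections. So $\Gscr$ is flat over $\Ocal_L$, and it is the scheme $\mathscr{GR}^{\mathbf v,\rm loc}$ of \cite{Ki1}. By \cite[2.4.6, 2.4.8]{Ki1}, both $\Gscr$ and $\bar\Gscr=\Gscr\otimes_{\Ocal_L}F$ are normal, and $\Gscr[1/p]=\Spec R[1/p]$. Hence the normalization of $R$ is
\[
\widetilde R=H^0(\Gscr,\Ocal).
\]
It contains the coefficients of $\chi=\det(1-z\Psi^n\mid\Mfrak_i/u\Mfrak_i)$. At a point $\rho$ of the generic fiber, $\Psi^n$ is the linearized crystalline Frobenius of $\rho(-1)$ divided by $\prod_iP_i(0)$, see \cite{Ki2}.

\begin{lem}\label{extend}
Let $B'$ be a finite local $F$-algebra, and let $\rho'$ be a lift of $\bar\rho|_{G_{K_\infty}}$ to $B'$, with $\phi$-module $\Phi'$. Assume $\Ccal_\nu(\Phi')\neq\emptyset$, and let $B''$ be the image of $B'$ in $H^0(\Ccal_\nu(\Phi'),\Ocal)$. Then $\rho'\otimes B''$ extends uniquely to a flat lift of $\bar\rho$. In particular there is a morphism $\Ccal_\nu(\Phi')=\Gscr_{B''}\to\bar\Gscr$, compatible with base change in $B'$.
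\end{lem}
\begin{proof}
There is a finite subscheme $\Spec D$ of $\Ccal_\nu(\Phi')$ such that $B''\to D$ is injective. Let $\Mfrak_D$ be the corresponding lattice, let $N''$ be the $\phi$-module over $B''$, and put $\Nfrak=\Mfrak_D\cap N''$. As $\phi$ is flat, we have
\[
u^e\Nfrak\subset\Phi'(\phi^*\Mfrak_D)\cap N''=\Phi'(\phi^*\Nfrak)\subset\Nfrak.
\]
So $\Nfrak$ defines a finite flat group scheme with an action of $B''$. Its generic fiber extends $\rho'\otimes B''$. By full faithfulness this extension is unique, lifts $\bar\rho$, and is compatible with base change.
\end{proof}

\begin{lem}\label{canonical}
The scheme $\bar\Gscr$ is a local complete intersection, and its local rings at closed points all have the same dimension. On its formal completion $\widehat\Gscr$ along the closed fiber, the dualizing sheaf is isomorphic to $\Hcal^d$.
\end{lem}
\begin{proof}
Fix a large integer $r$. Let $H$ be the algebraic group $\GL_d(F[u]/u^r)^n$, and let $U$ be the kernel of $\GL_d(F[[u]])^n\to H$. Let $M$ be the moduli space of pairs $(\Mfrak,\Psi)$ of type $m$ together with a basis modulo $u^r$. It is the quotient of the space of integral normalized tuples $b$ by $\phi$-conjugation under $U$. By \cite[Proposition 2.2]{PR} this action is free and has the same orbits as left multiplication. So the map $b\mapsto(\coker{}^tb_i)_i$ makes $M$ an $H$-torsor over $\prod_i\bar X_{m_i}$. In particular $M$ is a geometrically integral local complete intersection.

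The presentation $X=\Ebb^0/G$ shows that $\omega_X=(\det Q)^{-d}$, and $\bar X$ has trivial normal bundle. Moreover $\coker{}^tb_i$ is dual to $\coker b_i$, and $\phi(U)$ acts trivially modulo $u^{m_i}$. Therefore $\omega_M\cong\Hcal^d$. Both sides are equivariant for the action of $H$ by change of basis. As $H$ is connected and $M$ is geometrically integral, the isomorphism is equivariant up to a character of $H$.

Let $f:\Tscr\to\widehat\Gscr$ be the $H$-torsor of bases modulo $u^r$, and let $g:\Tscr\to M$ be the natural equivariant map. By the two facts recalled above, the completed local ring of $\Tscr$ at a closed point $x$ classifies deformations of $g(x)$ together with a lift of the basis of the attached Galois representation. So $g$ is formally smooth of relative dimension $d^2$. This proves the first assertion. Changing the basis of the Galois representation gives $H$-invariant vector fields that trivialize the relative tangent sheaf of $g$. We obtain equivariant exact sequences of continuous differentials
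\begin{gather*}
0\to g^*\Omega_M\to\Omega_\Tscr\to\Ocal^{d^2}\to0,\\
0\to f^*\Omega_{\widehat\Gscr}\to\Omega_\Tscr\to\Ocal\otimes({\rm Lie}\,H)^\vee\to0.
\end{gather*}

Here $\Omega_{\widehat\Gscr}$ is the completion of the coherent sheaf $\Omega_{\bar\Gscr/F}$, as $\bar\Gscr$ is projective over a power series ring over the finite field $F$. Both $\bar\Gscr$ and $M$ are reduced local complete intersections. So their sheaves of differentials are perfect, and their determinants are the dualizing sheaves. Taking determinants, we find $f^*\omega\cong f^*\Hcal^d$, equivariantly up to a character of $H$. The characters of $H$ correspond to products of powers of the bundles $\det(\Mfrak_i/u\Mfrak_i)$. By Remark \ref{normalize} these come from a quotient of the local ring $R^{\rm fl}$, so they are trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{def}]
(i) Let $B$ be an Artin quotient of $R^{\rm fl}/\varpi$, and let $\Phi'$ be the lift given by Theorem \ref{main}. By Lemma \ref{extend} the inclusion $\Gscr_B\to\widehat\Gscr$ factors through $\Ccal_\nu(\Phi')$. Let $B$ vary, and use the theorem on formal functions and Lemma \ref{canonical}. This gives
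\[
H^q(\bar\Gscr,\Ocal)=H^q(\bar\Gscr,\omega)=0\qquad\text{for }q>0.
\]
It also shows that the $R$-subalgebra of $H^0(\bar\Gscr,\Ocal)$ generated by $\chi_1,\dots,\chi_{d-1}$ is dense. Being finite over $R$, it is compact, so it is the whole ring.

By flatness and Nakayama's lemma, $H^q(\Gscr,\Ocal)=0$ for $q>0$. Hence $\widetilde R/\varpi=H^0(\bar\Gscr,\Ocal)$. This ring is normal, and $\widetilde R=R[\chi_1,\dots,\chi_{d-1}]$. By Grothendieck duality a shift of $R\Gamma(\bar\Gscr,\omega)$ is a dualizing complex for $\widetilde R/\varpi$. It is concentrated in one degree. So $\widetilde R/\varpi$ and $\widetilde R$ are Cohen--Macaulay.

(ii) Let $\Mfrak^+$ be the largest $\Psi$-stable lattice for $\bar\rho$, and let $m^+$ be its type. Let $\delta$ be the colength in $\Mfrak^+$ of the lattices of type $m$. The third condition says that some $\delta_i$ vanishes. By (i), a normal $R$ is Cohen--Macaulay. We prove three further implications.

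\emph{If $\delta_i=0$, then $R$ is normal.}
Let $B$ be as in (i). The map $\Mfrak\mapsto\Mfrak_i$ sends $\Gscr_B$ to a Kisin scheme of $(N_i,\Psi^n)$, formed with $p^n$ in place of $p$. The polynomial $\chi$ is pulled back from this scheme. As $\delta_i=0$, Lemma \ref{immersion} shows that it is a closed subscheme of $\Spec B$. So the coefficients of $\chi$ lie in the image of $B$. As in (i) we conclude that $R\to\widetilde R/\varpi$ is surjective, and hence $R=\widetilde R$.

\emph{If all $\delta_i$ are positive, then $R$ is not normal.}
Write the matrices of $\Psi$ on $\Mfrak^+$ as $g_ia_ig_i'$, with $a_i$ diagonal and $g_i,g_i'\in\GL_d(F[[u]])$. For matrices $\gamma_i$ over a finite extension $F'$ of $F$ put
\[
b_i(t)=(1+t\gamma_i)\,g_i\,(a_i+tE_{12})\,g_i',
\]
where $E_{12}$ is the matrix unit. This is a deformation over $F'[[t]]$ for which the standard lattice is stable of type $m^+$. At $t=1$, $u=0$ the matrices $a_i+tE_{12}$ are non-zero, and they are invertible if $m^+=0$. So we can choose the $\gamma_i$ such that $b_n(t)\cdots b_1(t)|_{u=0}$ has a non-zero eigenvalue at $t=1$, and two distinct ones if $m^+=0$. The same then holds over an algebraic closure of $F'((t))$.

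Over this field, Lemma \ref{nonempty} gives two points of $\Ccal_m(b(t))$ with different polynomials $\chi$. Namely, we take $l=0$ and $l=1$ if $m^+\neq0$, and two choices with $l=1$ if $m^+=0$. By properness we obtain two such points over the integers of a finite extension of $F'((t))$. Reduce them to a finite quotient $B'$ over which the two polynomials still differ. By Lemma \ref{extend} they give two points of $\Gscr$ above one homomorphism $R^{\rm fl}\to B'$. So some $\chi_j$ does not lie in $R$.

\emph{If $R$ is Cohen--Macaulay, then $R$ is normal.}
By Serre's criterion it suffices to prove $R_{\mathfrak p}=\widetilde R_{\mathfrak p}$ for the primes $\mathfrak p$ that are minimal over $\varpi$. Let $\Jcal\subset\Ocal_{\bar\Gscr}$ be the ideal of maximal minors of $\Psi:\Mfrak/u\Mfrak\to\Mfrak/u^2\Mfrak$, algebraized from $\widehat\Gscr$. The corresponding ideal on the integral scheme $M$ is non-zero, as the tuple
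\[
b_i=\begin{pmatrix}1&u\\0&u^{m_i}\end{pmatrix}\oplus1_{d-2}
\]
shows. As $g$ is flat, the complement $\mathscr U$ of $V(\Jcal)$ is dense in $\bar\Gscr$.

Let $\Mfrak$ and $\Mfrak'$ be two lattices of type $m$ in the same $\phi$-module, over any ring, and form $\Jcal$ for $\Mfrak$. By \eqref{pole} we have $\Mfrak'\subset u^{-s}\Mfrak$ with $s=\max m_i$. Suppose that $x\in\Mfrak$, $j\geq1$ and $\Psi(u^{-j}x)\in u^{-j}\Mfrak$. Then $\Psi x\in u^{(p-1)j}\Mfrak\subset u^2\Mfrak$, so $\Jcal x\subset u\Mfrak$. By descending induction on $j$ we get $\Jcal^s\Mfrak'\subset\Mfrak$.

The diagonal of $\bar\Gscr\times_R\bar\Gscr$ is the locus where $\Mfrak'\subset\Mfrak$. So its ideal is killed by $\Jcal^s$, and $\mathscr U\times_R\bar\Gscr=\mathscr U$. Each of our primes $\mathfrak p$ is the image of a point of $\mathscr U$. Hence the fiber of $\Gscr$ over $\mathfrak p$ is the spectrum of its residue field. By properness $\Gscr\to\Spec R$ is a closed immersion over $R_{\mathfrak p}$, and so $R_{\mathfrak p}=\widetilde R_{\mathfrak p}$.
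\end{proof}

\begin{rem}
If $\bar\rho$ is absolutely irreducible, then $\widetilde R$ is a local normal domain. This contains the connectedness of $\Spec R[1/p]$ proved in \cite{He} and, for these $\mu$, in \cite{CN}.

By \eqref{colength} we have $|m|\geq(p-1)|\delta|$. So $R$ is normal and Cohen--Macaulay whenever $|m|<(p-1)n$. In general this fails even for irreducible $\bar\rho$. Let $K$ be totally ramified of degree $p$, let $d=2$, and let all $w_\psi=1$. The module with $\Phi(e_1)=u^pe_2$ and $\Phi(e_2)=e_1$ is absolutely simple and comes from a flat $\bar\rho$. The standard lattice has type $p$, and the vector $u^{-1}e_1$ has bounded orbit. So $\delta>0$, and $R$ is not Cohen--Macaulay.
\end{rem}

\end{document}
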